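\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Rmin}{R_{\min}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\title[A Short Proof of Private Estimation for Floating Bodies]{Archimedes and the Exponential Mechanism:\\ A Short Proof of Private Estimation\\ for Floating Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

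\begin{document}

\begin{abstract}
Ben-Eliezer, Mikulincer and Zadik showed that H\"older statistics of the floating body of a high-dimensional distribution can be estimated under pure differential privacy, with polynomially many samples and under very weak assumptions. Their proof builds a multiscale set of typical samples, analyzes a flattened Laplace mechanism on that set, and extends the mechanism to all inputs.

We give a proof of under two pages whose only outside ingredient is the Vapnik--Chervonenkis inequality for halfspaces. The algorithm is a single exponential mechanism on a finite set. It scores a candidate answer by the distance from the data to the nearest admissible distribution with approximately that answer. The proof also improves the bound: the cost of privacy is nearly linear in the output dimension and linear in $1/\eps$, for every H\"older exponent. For the Steiner point, the dependence of this cost on the dimension drops from $d^{5/2}$ to $d^{3/2}$.
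\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantiles describe a distribution without any assumption on its moments, and this makes them natural targets for private estimation. This paper concerns the number of samples needed to estimate statistics built from the quantiles of all the marginals of a distribution on $\RR^d$. Fix $q\in(1/2,1)$. For a law $P$ on $\RR^d$ and $\theta\in\Sph$, write
\[
P^\theta(u)=P\{x:\langle x,\theta\rangle\le u\},\qquad Q_P(\theta)=\inf\{u:P^\theta(u)\ge q\}.
\]
The \emph{floating body} of $P$ is the convex set cut out by these quantiles:
\[
F_q(P)=\{x\in\RR^d:\langle x,\theta\rangle\le Q_P(\theta)\text{ for all }\theta\in\Sph\}.
\]
We identify a sample $X=(X_1,\dots,X_n)$ with its empirical law. The number of positions in which two samples differ is denoted by $d_H(X,X')$.

\begin{definition}[$\eps$-DP]
A randomized algorithm $\cA$ is \emph{$\eps$-differentially private} if
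\[
\PP(\cA(X)\in E)\le e^{\eps d_H(X,X')}\,\PP(\cA(X')\in E)
\]
for all $X,X'\in(\RR^d)^n$ and every measurable set $E$ of outputs.
\end{definition}

Tzamos, Vlatakis-Gkaragkounis and Zadik \cite{TVZ20} determined the private sample complexity of the median on the line. Ben-Eliezer, Mikulincer and Zadik \cite{BMZ22} carried their method to high dimensions. The main result of that paper, \cite[Theorem 11]{BMZ22}, is a meta-theorem that privately estimates any H\"older function of the floating body.\footnote{Statement numbers refer to the arXiv version of \cite{BMZ22}. The notation $\tilde O$ hides logarithmic factors in all parameters.} All of its applications are deduced from this theorem. Our purpose is to give the theorem a short proof.

\subsection{Our Contributions}\leavevmode

\para{The assumptions.} We work with the distributions introduced in \cite{BMZ22}.

\begin{definition}\label{def:admis}
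Let $\Rmax,\Rmin,r,L>0$. A law $P$ on $\RR^d$ is \emph{admissible}, written $P\in A_q(\Rmax,\Rmin,r,L)$, if there is $c\in\RR^d$ such that for every $\theta\in\Sph$:
\begin{enumerate}
\item $|Q_P(\theta)|\le\Rmax$;
\item $Q_P(\theta)-\langle c,\theta\rangle\ge\Rmin$;
\item the marginal of $P$ in direction $\theta$ has a density that is at least $L$ on $[Q_P(\theta)-r,Q_P(\theta)+r]$.
\end{enumerate}
\end{definition}

Condition (2) says that $F_q(P)$ contains the Euclidean ball $B(c,\Rmin)$.\footnote{In \cite{BMZ22}, (2) is printed with an absolute value, but is described and used as this ball condition. For $d\ge2$ the two forms agree, because $Q_P$ is continuous by (3), the sphere is connected, and $Q_P(\theta)+Q_P(-\theta)\ge0$.} The definition in \cite{BMZ22} has a fourth condition, a polynomial bound on the norms of the samples. We do not need it. We always assume that the class is nonempty, which forces $\Rmin\le\Rmax$ and $Lr\le1/2$.

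\para{Private H\"older queries.} Treating $q$, $h$ and the admissibility parameters as constants, we prove the following.

\begin{theorem}[informal]
Let $f$ be an $\RR^M$-valued statistic that is locally $h$-H\"older in the quantiles, with constant $K$. For $\alpha\le K$, there is an $\eps$-differentially private algorithm that estimates $f(\cD)$ to within $\alpha$, with probability $0.9$, from
\[
n=\tilde O\left(d\Big(\frac K\alpha\Big)^{2/h}+\frac M\eps\Big(\frac K\alpha\Big)^{1/h}\right)
\]
samples of any admissible $\cD$.
\end{theorem}

In place of $M/\eps$, the bound of \cite{BMZ22} has $W(M/\eps)^{1/h}$, where $W$ can be as large as $d$. The formal statement is Theorem \ref{thm:main}, and Corollary \ref{cor:original} recovers the original bound with all of its parameters. When $h<1$, the printed original also allows some large values of $\alpha$ for which its bound is false (Appendix \ref{app:range}). Theorem \ref{thm:main} gives a valid bound for every $\alpha$.

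\subsection{Further Comparison with Earlier Work}\leavevmode

\para{The original proof.} The argument of \cite{BMZ22} adds noise to the value of $f$ on the sample, so it must control how that value reacts to a change in a single point. To this end it defines a typical set through the spacing of the projected points, in every direction and at every scale. A net on the sphere and a lemma of \cite{TVZ20} show that this set is likely. It then proves a sensitivity bound on the set, estimates the integrals of a flattened Laplace density, and applies the Extension Lemma of \cite{BCSZ18}. None of these steps appears here. We keep only the non-private part of the argument, namely the VC inequality and an elementary comparison of quantiles, which \cite{BMZ22} adapts from Anderson and Rademacher \cite{AR20}.

\para{General reductions.} We know of no other proof of the theorem in the literature. The closest later work is the reduction from robust to private estimation of Hopkins, Kamath, Majid and Narayanan \cite{HKMN23} and of Asi, Ullman and Zakynthinou \cite{AUZ23}, which rests on the inverse sensitivity mechanism \cite{AD20}. See \cite{AAS26} for a recent black-box method for vector-valued functions with finite range.

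The reduction takes an estimator that is defined on all samples, has values in a known ball, and tolerates corruptions. One can build such an estimator from Proposition \ref{prop:vc} and Lemmas \ref{lem:stable} and \ref{lem:range} below, by clipping the plug-in estimator and giving it a default value on degenerate floating bodies. The reduction would then give our rate too, so the improved rate is in line with those works. That route, however, uses all three of our ingredients and then adds the estimator, its analysis under corruption, and the reduction itself. We pass from the same ingredients to the theorem with the triangle inequality and a union bound.

\para{Sources of the ideas.} The exponential mechanism is due to McSherry and Talwar \cite{MT07}, and our analysis of it is the standard one. It has been used with scores that measure distance from the data in \cite{BLR08,WZ10}, over covers in \cite{BKSW19}, and with depth functions and VC bounds in \cite{RJC22}. Scoring an output by its best preimage is the idea behind inverse sensitivity, and it also underlies \cite{CSS26}. Fitting a model in the halfspace distance, and bounding the error by a modulus of continuity, is the minimum distance method of Donoho and Liu \cite{DL88}; see also \cite{ZJS22}. What we add is the observation that these ideas prove the meta-theorem directly, together with Lemma \ref{lem:range}, which makes them apply to a query that is only locally H\"older.

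\subsection{General Approach}\label{sec:approach}

We measure everything in one metric $\Delta$, the largest discrepancy between two laws on a halfspace. Changing one data point moves any sample by at most $1/n$ in this metric. The proof has three steps.
\begin{itemize}
\item[1.] Near an admissible law, closeness in $\Delta$ implies closeness of the quantiles, and hence of $f$.
\item[2.] Mixing in a Gaussian joins every admissible law to one fixed law. Step 1, applied along this path, bounds the range of $f$. The range therefore has a net of size $e^{\tilde O(M)}$.
\item[3.] We pick a point of the net, favoring those that approximate $f$ at some admissible law close to the data.
\end{itemize}
The algorithm never evaluates $f$ on the sample. This is why atypical samples need no separate treatment.

\subsection{Future Directions}

As in \cite{BMZ22}, the result concerns sample complexity only. Our score is an infimum over an infinite-dimensional class, and we give no bound on the time needed to compute it. It would be interesting to find a tractable relaxation for specific queries such as the Steiner point. We also do not know the optimal dependence on $d$ for that query.

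\section{Preliminaries}

\subsection{Two Distances}

For laws $P,P'$ on $\RR^d$ and a set of directions $A\subset\Sph$, define
\[
\delta_q(P,P';A)=\sup_{\theta\in A}|Q_P(\theta)-Q_{P'}(\theta)|,\qquad
\Delta(P,P')=\sup_{H}|P(H)-P'(H)|,
\]
where $H$ ranges over closed halfspaces. We write $\delta_q(P,P')$ when $A=\Sph$. The \emph{halfspace distance} $\Delta$ satisfies the triangle inequality, and for any two samples of size $n$,
\begin{equation}\label{eq:hamming}
\Delta(X,X')\le d_H(X,X')/n.
\end{equation}

\subsection{Uniform Convergence}

Halfspaces in $\RR^d$ have VC dimension $d+1$. The following is therefore a case of the Vapnik--Chervonenkis inequality \cite{VC71} in its sharp form \cite{Tal94,LLS01}. The classical form, which \cite{BMZ22} uses, would cost one more logarithmic factor.

\begin{proposition}\label{prop:vc}
There is a universal constant $C_0$ with the following property. Let $u,\beta\in(0,1)$, and let $X$ consist of $n\ge C_0(d+\log(1/\beta))/u^2$ independent draws from a law $P$ on $\RR^d$. Then $\Delta(X,P)\le u$ with probability at least $1-\beta$.
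\end{proposition}

\section{One Mechanism for H\"older Queries}

\para{Approximate H\"older queries.} A \emph{query} $f$ assigns a vector $f(P)\in\RR^M$ to each law $P$ whose floating body has nonempty interior. We equip $\RR^M$ with an arbitrary norm $\|\cdot\|$. The setting of \cite{BMZ22} is the case in which $f(P)$ depends only on $F_q(P)$ and the norm is an $\ell_p$ norm. The regularity assumption is \cite[Definition 10]{BMZ22}, with the distance written as in Section 6 there.

\begin{definition}\label{def:holder}
Let $h\in(0,1]$, $K>0$ and $A\subset\Sph$. A query $f$ is \emph{approximate $h$-H\"older} with constant $K$, with respect to $A$, if
\[
\|f(P)-f(P')\|\le K\,\delta_q(P,P';A)^h
\]
whenever $F_q(P)$ contains a ball of radius $\Rmin/2$, $F_q(P)\subset B(0,\Rmax+r)$, and $\delta_q(P,P')\le\Rmin/4$.
\end{definition}

Under these conditions $F_q(P')$ contains a ball of radius $\Rmin/4$, so $f(P')$ is defined.

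\para{The main result.} Given an accuracy $\alpha>0$, put
\begin{equation}\label{eq:params}
\tau=\frac14\min\left\{\Big(\frac\alpha K\Big)^{1/h},\,r,\,\Rmin\right\},\qquad
c_q=\Big(q-\frac12\Big)(1-q)^4,\qquad
\Lambda=\frac{\Rmax}{c_qL\tau^2}.
\end{equation}
Here $\tau$ is the precision required of the quantiles. The quantity $\Lambda$ enters only through its logarithm.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds. Let $f$ be approximate $h$-H\"older with constant $K$, with respect to some $A\subset\Sph$. Let $\alpha,\eps>0$, $\beta\in(0,1)$, and
\begin{equation}\label{eq:n}
n\ge C\left(\frac{d+\log(2/\beta)}{L^2\tau^2}+\frac{M\log(\Lambda/h)+\log(2/\beta)}{\eps L\tau}\right).
\end{equation}
Then there is an $\eps$-differentially private algorithm $\cA$ on $(\RR^d)^n$ such that, for every $\cD\in A_q(\Rmax,\Rmin,r,L)$ and $X\sim\cD^{\otimes n}$,
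\[
\PP\big(\|\cA(X)-f(\cD)\|\le\alpha\big)\ge1-\beta.
\]
\end{theorem}

\begin{corollary}[the bound of Ben-Eliezer, Mikulincer and Zadik]\label{cor:original}
Put $\rho=\min\{r,\Rmin\}$ and $W=\min\{d,\log|A|\}+\log(1/\beta)$. If $(\alpha/K)^{1/h}\le\rho$ and $\beta\le1/2$, then the conclusion of Theorem \ref{thm:main} holds for some
\begin{equation}\label{eq:original}
n=\tilde O\left(\frac{K^{2/h}(d+\log(4/\beta))}{\alpha^{2/h}L^2}
+\frac{W\big(KM\log(1/\beta)\big)^{1/h}}{(\eps\alpha)^{1/h}L}
+\frac{WM^{1/h}}{(\eps\rho)^{1/h}L}\right).
\end{equation}
\end{corollary}

\begin{proof}
Here $\tau=\frac14(\alpha/K)^{1/h}$, so the first terms of \eqref{eq:n} and \eqref{eq:original} agree up to a constant. With $v=M\log(1/\beta)/\eps$, the second term of \eqref{eq:n} is $\tilde O(v/(L\tau))$. Since $v\le1+v^{1/h}$ and $L\tau\le1$,
\[
\frac{v}{L\tau}\le\frac1{L^2\tau^2}+\frac{v^{1/h}}{L\tau}.
\]
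As $W\ge\log2$, this is at most a constant times the first two terms of \eqref{eq:original}.
\end{proof}

The restriction $\beta\le1/2$ is the usual convention that keeps $\log(1/\beta)$ away from zero. As for $\alpha$, the hypothesis printed in \cite{BMZ22} is $\alpha<\min\{1,K\}\rho/2$. It implies $(\alpha/K)^{1/h}\le\rho$ whenever $h=1$, or $\rho\le2$, or $\alpha\le K$. In the remaining case a condition of this kind is implicit in the original proof, which applies \cite[Theorem 19]{BMZ22} at precision $(\alpha/2K)^{1/h}$. Appendix \ref{app:range} shows that the condition cannot be dropped.

\section{Applications}

In this section $q,\Rmax,\Rmin,r,L$ are constants, $\alpha\le1$ and $\beta=0.1$. We quote two H\"older constants from \cite{BMZ22}. They play no part in the proof of Theorem \ref{thm:main}.

\begin{corollary}
For admissible $\cD$, each of the following can be estimated to within $\alpha$ under $\eps$-differential privacy.
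\begin{enumerate}
\item The quantiles in $M$ given directions, in the $\ell_\infty$ norm, from $\tilde O\big(\frac d{\alpha^2}+\frac M{\eps\alpha}\big)$ samples.
\item The Steiner point of $F_q(\cD)$, in the $\ell_2$ norm, from $\tilde O\big(\frac{d^2}{\alpha^2}+\frac{d^{3/2}}{\eps\alpha}\big)$ samples.
\item The projection onto $F_q(\cD)$ of a given point of norm $O(1)$, in the $\ell_2$ norm, from $\tilde O\big(\frac d{\alpha^4}+\frac d{\eps\alpha^2}\big)$ samples.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main}. The first query has $h=K=1$ by definition. The second has $M=d$, $h=1$ and $K=O(\sqrt d)$ \cite[Lemma 13]{BMZ22}. The third has $M=d$, $h=1/2$ and $K=O(1)$ \cite[Lemma 15]{BMZ22}.
\end{proof}

The first bound matches \cite[Corollary 12]{BMZ22}. In the other two, the privacy terms improve on $d^{5/2}/(\eps\alpha)$ and $d^3/(\eps^2\alpha^2)$ from \cite[Corollaries 14 and 31]{BMZ22}.

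\section{Proof of Main Result: Theorem \ref{thm:main}}

\para{Organization.} The three subsections carry out the three steps of Section \ref{sec:approach}. Throughout, we write
\[
\cP_\lambda=A_q(\Rmax,\Rmin,\tau,\lambda)\quad(\lambda>0),\qquad\eta=\frac{h\alpha}2.
\]
Since $\tau\le r$, the unknown law $\cD$ belongs to $\cP_L$. From \eqref{eq:params} we have $\tau\le\Rmax/4$ and $L\tau\le1/8$, so $\Lambda\ge32$. Also $4^{-h}\le1-h/2$ on $[0,1]$, by convexity, so
\begin{equation}\label{eq:slack}
K\tau^h\le4^{-h}\alpha\le\alpha-\eta.
\end{equation}

\subsection{Admissibility and Stability of the Query}

\begin{lemma}\label{lem:stable}
If $P\in\cP_\lambda$ and $P'$ is any law with $\Delta(P,P')<\lambda\tau$, then $\|f(P)-f(P')\|\le\alpha-\eta$.
\end{lemma}

\begin{proof}
Fix $\theta$ and let $u=Q_P(\theta)$. By condition (3), $P^\theta(u)=q$, and
\[
P^\theta(u-\tau)\le q-\lambda\tau,\qquad P^\theta(u+\tau)\ge q+\lambda\tau.
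\]
Hence $(P')^\theta(u-\tau)<q<(P')^\theta(u+\tau)$, which gives $|Q_{P'}(\theta)-u|\le\tau$. Thus
\[
\delta_q(P,P';A)\le\delta_q(P,P')\le\tau\le\Rmin/4.
\]
Conditions (1) and (2) give $B(c,\Rmin)\subset F_q(P)\subset B(0,\Rmax)$. Definition \ref{def:holder} therefore applies, and \eqref{eq:slack} finishes the proof.
\end{proof}

\subsection{The Range of the Query}

For the three queries of the previous section, a bound on the range is evident. For a general query it needs an argument, because Definition \ref{def:holder} only compares nearby laws with nondegenerate floating bodies.\footnote{The proof of \cite[Lemma 24]{BMZ22} bounds the range by a comparison with the all-zero sample. Definition \ref{def:holder} does not cover that comparison, so Lemma \ref{lem:range} also fills this step.} We move towards a law whose floating body is all of $B(0,\Rmax)$, so that the inner ball is never lost.

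Let $z>0$ be the $q$-quantile of $N(0,1)$, and let $G=N(0,(\Rmax/z)^2I_d)$. Then $Q_G(\theta)=\Rmax$ for every $\theta$. Since $q-\frac12\le z/\sqrt{2\pi}$ and $1-q\le e^{-z^2/2}$, the density of each marginal of $G$ on $[-2\Rmax,2\Rmax]$ is at least
\begin{equation}\label{eq:gauss}
\frac{z\,e^{-2z^2}}{\sqrt{2\pi}\,\Rmax}\ge\frac{c_q}{\Rmax}.
\end{equation}

\begin{lemma}\label{lem:range}
Every $P\in\cP_L$ satisfies $\|f(P)-f(G)\|\le3\Lambda\alpha$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ let $P_s=(1-s)P+sG$, so that $\Delta(P_s,P_{s'})\le|s-s'|$. A quantile of a mixture lies between the corresponding quantiles of its two components. Hence $Q_P\le Q_{P_s}\le\Rmax$, and $P_s$ inherits conditions (1) and (2) from $P$.

Put $s_0=L\tau/2$ and $\lambda=s_0c_q/\Rmax$, so that $\lambda\tau=1/(2\Lambda)$. By \eqref{eq:gauss}, $P_s\in\cP_\lambda$ for all $s\in[s_0,1]$. Go from $s=0$ to $s_0$ in one step, and then from $s_0$ to $1$ in $\lceil2\Lambda\rceil$ equal steps. The first step starts in $\cP_L$ and is shorter than $L\tau$. Each later step starts in $\cP_\lambda$ and is shorter than $\lambda\tau$. By Lemma \ref{lem:stable}, each of these $\lceil2\Lambda\rceil+1\le3\Lambda$ steps changes $f$ by at most $\alpha$.
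\end{proof}

\subsection{Putting it Together: The Private Algorithm and its Analysis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be a maximal subset of $\{f(P):P\in\cP_L\}$ whose points are more than $\eta$ apart. It does not depend on the data. The balls of radius $\eta/2$ around its points are disjoint, and by Lemma \ref{lem:range} they lie in a ball of radius $3\Lambda\alpha+\eta/2$. Comparing volumes,
\begin{equation}\label{eq:net}
|T|\le(1+12\Lambda/h)^M\le(\Lambda/h)^{2M}.
\end{equation}

\para{The algorithm.} On input $X\in(\RR^d)^n$, output $t\in T$ with probability proportional to $\exp(-\eps nS_X(t)/2)$, where\footnote{The score is Borel in $X$. Moving each sample point by at most $w$ changes $\Delta(X,P)$ by at most the supremum of the $P$-masses of slabs of width $w$. This tends to $0$ with $w$, since $P$ gives no mass to hyperplanes. So $S_X(t)$ is an infimum of continuous functions of $X$, and is upper semicontinuous.}
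\[
S_X(t)=\inf\big\{\Delta(X,P):P\in\cP_L,\ \|f(P)-t\|\le\eta\big\}.
\]

\para{Privacy.} The infimum is over a nonempty set that does not depend on $X$. By the triangle inequality and \eqref{eq:hamming}, $|S_X(t)-S_{X'}(t)|\le d_H(X,X')/n$ for all $X,X'$ and $t$. Replacing $X$ by $X'$ therefore changes each weight, and also the sum of the weights, by a factor of at most $e^{\eps d_H(X,X')/2}$. Hence the algorithm is $\eps$-differentially private.

\para{Accuracy.} Take $C=\max\{16C_0,8\}$. By Proposition \ref{prop:vc} and \eqref{eq:n}, with probability at least $1-\beta/2$ we have $\Delta(X,\cD)\le L\tau/4$. Fix such an $X$.

By maximality, some $t_*\in T$ lies within $\eta$ of $f(\cD)$. Taking $P=\cD$ in the infimum gives $S_X(t_*)\le L\tau/4$.

Now suppose that $S_X(t)<3L\tau/4$. Then some $P$ satisfies $\|f(P)-t\|\le\eta$ and
\[
\Delta(\cD,P)\le\Delta(\cD,X)+\Delta(X,P)<L\tau.
\]
Lemma \ref{lem:stable} gives $\|f(\cD)-t\|\le(\alpha-\eta)+\eta=\alpha$.

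Consequently every $t$ with $\|f(\cD)-t\|>\alpha$ has $S_X(t)\ge S_X(t_*)+L\tau/2$, and is output with probability at most $e^{-\eps nL\tau/4}$. By \eqref{eq:net} and \eqref{eq:n}, the total probability of such outputs is at most
\[
(\Lambda/h)^{2M}e^{-\eps nL\tau/4}\le\beta/2.
\]
Adding the two failure probabilities completes the proof.
\end{proof}

\appendix

\section{On the Range of the Accuracy Parameter}\label{app:range}

We show that the hypothesis $\alpha<\min\{1,K\}\rho/2$ alone does not give the bound \eqref{eq:original} when $h<1$. Take $d=M=1$, $A=\{\pm1\}$, $q=3/4$ and $\beta=1/4$, and let $m$ be large.

For $c\in\{0,m^2\}$, let $\cD_c$ be uniform on $[c-2m,c+2m]$, so that $F_q(\cD_c)=[c-m,c+m]$. Both laws have bounded support and are admissible with
\[
\Rmax=m^2+m,\qquad\Rmin=r=m,\qquad L=\frac1{4m}.
\]
The midpoint of $F_q(P)$ is $(Q_P(1)-Q_P(-1))/2$, which is $1$-Lipschitz in $\delta_q$. Let $f(P)$ be the square root of its absolute value. Then $f$ is a function of the floating body that satisfies Definition \ref{def:holder} with $h=1/2$ and $K=1$. Moreover $f(\cD_0)=0$ and $f(\cD_{m^2})=m$.

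Choose $\alpha=m/4<\rho/2$ and $\eps=m^{-2/3}$. The three terms of \eqref{eq:original} have orders $m^{-2}$, $m^{1/3}$ and $m^{1/3}$, so that bound reads $n=\tilde O(m^{1/3})$.

On the other hand, an accurate algorithm outputs a point of $[-\alpha,\alpha]$ with probability at least $3/4$ under $\cD_0$, and with probability at most $1/4$ under $\cD_{m^2}$. Any two samples differ in at most $n$ positions, so privacy forces $3/4\le e^{\eps n}/4$. Hence $n\ge m^{2/3}\log3$, which contradicts \eqref{eq:original} for large $m$.

\end{document}
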